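\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{A short existence proof for evolution equations of $p$-Laplace type
with absorption and measure data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Cauchy--Dirichlet problem for
\[
u_t-\dv A(x,\nabla u)+\G(u)=\mu\qquad\text{in }\Omega\times(0,T),
\]
where the operator is of $p$-Laplace type, $\G$ is an absorption term and $\mu$
is a signed measure. Bidaut-V\'eron and Nguyen obtained renormalized solutions
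for $\G(u)=|u|^{q-1}u$ under a capacitary condition on $\mu$, and for every
$\mu$ when $\G$ is subcritical. We give a short proof of both results, under the
same hypotheses. It uses one sequence of approximate solutions and does not rely
on the stability theorem for renormalized solutions. The truncations converge
strongly because their defect measure is carried by a set to which it gives no
mass.
\end{abstract}

\section{Introduction}

Throughout the paper $\Omega\subset\R^N$ is a bounded domain of diameter $D$, and
$Q=\Omega\times(0,T)$. Given a bounded Radon measure $\mu\in\M_b(Q)$ and
$u_0\in L^1(\Omega)$, we look for solutions of
\begin{equation}\label{P}
\left\{\begin{array}{ll}
u_t-\dv A(x,\nabla u)+\G(u)=\mu&\text{in }Q,\\
u=0&\text{on }\partial\Omega\times(0,T),\\
u(0)=u_0&\text{in }\Omega.
\end{array}\right.
\end{equation}
Here $A(x,\xi)$ and $\G(r)=\G(x,t,r)$ are Carath\'eodory functions with
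\begin{gather}
A(x,\xi)\cdot\xi\ge\Lambda_1|\xi|^p,\qquad
|A(x,\xi)|\le\Lambda_2|\xi|^{p-1},\qquad \Lambda_1,\Lambda_2>0,\label{A1}\\
(A(x,\xi)-A(x,\zeta))\cdot(\xi-\zeta)>0\quad\text{for }\xi\ne\zeta,
\qquad \G(x,t,r)\,r\ge0.\label{A2}
\end{gather}
As in \cite{BN}, we always assume $p>(2N+1)/(N+1)$. We put
\[
p_c=p-1+\frac pN,\qquad m_c=p-\frac N{N+1}>\max\{1,p-1\}.
\]

Let us review the earlier work. For the heat operator with power absorption,
Brezis and Friedman \cite{BF} found the critical exponent, and Baras and Pierre
\cite{BP2} characterized the admissible measures. For general $p$, renormalized
solutions were constructed for diffuse measures in \cite{DPP} when $\G=0$, and in
\cite{PPP} with absorption. Petitta \cite{Pe} treated arbitrary measures when
$\G=0$.

Bidaut-V\'eron and Nguyen \cite{BN} were the first to allow both absorption and
non-diffuse measures for general $p$. Their proof has two parts. One is a
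stability theorem, proved in the separate paper \cite{BNs} on the model of the
elliptic theory \cite{DMOP}. The other is a construction by three successive
limits, through which ordered families of solutions have to be carried. Later,
Petitta and Porretta \cite{PP} found a way around the strong convergence of
truncations, which is the hard point of \cite{Pe,BNs}. Their result concerns
nonnegative data, no absorption, and another definition of solution.

We replace both parts of the proof in \cite{BN} by short arguments.

\begin{itemize}
\item We mollify $\mu$ once. The $L^1$ contraction inequality for the absorption
term and a stationary barrier show that this term is equi-integrable. No solutions
with measure data have to be compared.

\item We record the possible failure of strong convergence of the truncations in a
measure $\nu_k$. One test function shows that $\nu_k$ is carried by the singular
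set of $\mu$. Another shows that $\nu_k$ vanishes on this set. The two facts are
proved independently, so the nested capacitary cut-off functions of
\cite{DMOP,Pe,BNs} are not needed. Neither is a separate theorem on the a.e.\
convergence of gradients.
\end{itemize}

Several ingredients come from earlier work. The a priori estimates are those of
\cite{BG}, the functions of $u$ used as test functions are those of \cite{DMOP},
and the regularization in time is due to Landes \cite{La}. Lemma \ref{diffuse} is
in substance \cite[Proposition 3.1]{PPP}, and we include its proof. The idea of
studying the measures in the equations for the truncations appears in
\cite{Ma,PPP,PP}. Combining $L^1$ contraction with a dense class of data is
classical; see \cite[Section 5]{PPP}. The stationary barrier is taken from
\cite{BN}.

Apart from the standard theory of finite energy solutions, we quote only the
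decomposition of measures that underlies the definition of a solution, and the
elliptic facts in Proposition \ref{elliptic}. The proof in \cite{BN} uses these
as well. The results of \cite{BN} on source terms are not considered here.

\section{Main results}

Renormalized solutions, or R-solutions, are defined in Section \ref{RS}. The first
statement is \cite[Theorem 2.1]{BN}.

\begin{theorem}\label{sub}
Suppose that $|\G(x,t,r)|\le G(|r|)$, where $G$ is continuous and nondecreasing and
$\int_1^\infty G(s)s^{-1-p_c}\,ds<\infty$. Then \eqref{P} has an R-solution for all
$\mu\in\M_b(Q)$ and $u_0\in L^1(\Omega)$.
\end{theorem}

The principal result, \cite[Theorem 2.3]{BN}, covers supercritical powers. With
$\mathbf G_p$ the Bessel kernel of order $p$, and $s>1$, let
\[
\mathrm{Cap}_{\mathbf G_p,s}(E)=\inf\{\|\varphi\|_{L^s(\R^N)}^s:\ \varphi\ge0,\
\mathbf G_p*\varphi\ge1\text{ on }E\}.
\]

\begin{theorem}\label{power}
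Let $p<N$, $q>p-1$, $f\in L^1(Q)$ and $u_0\in L^1(\Omega)$. Let $\mu\in\M_b(Q)$
satisfy
\[
|\mu|\le\omega\otimes F,\qquad \omega\in\M_b^+(\Omega),\quad 0\le F\in L^1(0,T),
\]
where $\omega$ vanishes on the sets of zero
$\mathrm{Cap}_{\mathbf G_p,\frac q{q+1-p}}$-capacity. Then the problem
\[
\left\{\begin{array}{ll}
u_t-\dv A(x,\nabla u)+|u|^{q-1}u=f+\mu&\text{in }Q,\\
u=0&\text{on }\partial\Omega\times(0,T),\\
u(0)=u_0&\text{in }\Omega
\end{array}\right.
\]
has an R-solution.
\end{theorem}

Both theorems follow from the convergence result of Section \ref{RS}. On the way to
Theorem \ref{power} we also obtain the general existence criterion
\cite[Theorem 5.2]{BN}; see Theorem \ref{general}.

\section{Renormalized solutions and convergence theorem}\label{RS}

We write $T_k(r)=\max\{-k,\min\{r,k\}\}$ and $\bar J(r)=\int_0^rJ$. Integrals with
no domain indicated are over $Q$, or over $\overline Q$ for measures on
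$\overline Q$. Let
\[
X=L^p(0,T;W_0^{1,p}(\Omega)),\qquad W=\{y\in X:\ y_t\in X'\}.
\]
In our range of $p$ we have $W_0^{1,p}(\Omega)\subset L^2(\Omega)$ and
$W\subset C([0,T];L^2(\Omega))$. The parabolic capacity of $E\subset Q$ is the
infimum of $\|y\|_W$ over those $y\in W$ with $y\ge\chi_O$ a.e.\ for some open
$O\supset E$. Sets of zero capacity are Lebesgue null.

Every $\mu\in\M_b(Q)$ splits as $\mu_0+\mu_s$. Here $\mu_0$ vanishes on sets of zero
capacity, and $\mu_s^+,\mu_s^-$ are carried by disjoint Borel sets $E^+,E^-$ of zero
capacity. We put $E=E^+\cup E^-$. By \cite{DPP}, $\mu_0$ has a \emph{decomposition}
$(f,g,h)$, meaning that
\[
\mu_0=f-\dv g+h_t\quad\text{in }\mathcal D'(Q),\qquad
f\in L^1(Q),\quad g\in L^{p'}(Q)^N,\quad h\in X.
\]
The following is the definition used in \cite{Pe,BN}.

\begin{definition}\label{def}
A function $u$ with $\G(u)\in L^1(Q)$ is an \emph{R-solution} of \eqref{P} if, for some
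decomposition $(f,g,h)$ of $\mu_0$, the function $U=u-h$ has the following
properties. It belongs to $L^\infty(0,T;L^1(\Omega))$ and to
$L^s(0,T;W_0^{1,s}(\Omega))$ for $1\le s<m_c$, and $T_k(U)\in X$ for all $k>0$.
Moreover:

(i) if $S\in W^{2,\infty}(\R)$, $S(0)=0$ and $S'$ has compact support, and if
$\varphi\in X\cap L^\infty(Q)$, $\varphi_t\in X'+L^1(Q)$ and $\varphi(T)=0$, then
\begin{multline*}
-\int_\Omega S(u_0)\varphi(0)-\langle\varphi_t,S(U)\rangle
+\int(A(x,\nabla u)-g)\cdot\nabla(S'(U)\varphi)\\
=\int(f-\G(u))S'(U)\varphi;
\end{multline*}

(ii) for all $\varphi\in C(\overline Q)$,
\[
\lim_{m\to\infty}\frac1m\int_{\{m\le\pm U<2m\}}\varphi\,A(x,\nabla u)\cdot\nabla U
=\int\varphi\,d\mu_s^\pm.
\]
\end{definition}

The capacity enters the convergence proof through one lemma.

\begin{lemma}\label{diffuse}
Let $\tau\in\M_b(Q)$ be of the form $f-\dv g+z_t$, with $f\in L^1(Q)$,
$g\in L^{p'}(Q)^N$ and $z\in X\cap L^\infty(Q)$. Then $\tau(K)=0$ for every compact
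$K\subset Q$ of zero capacity.
\end{lemma}

\begin{proof}
Let $O$ be open, with $K\subset O\subset Q$. Multiply the functions in the definition
of the capacity by a fixed cut-off function and mollify. This gives
$\psi_j\in C_c^\infty(O)$ with $\psi_j\ge1$ on $K$ and $\|\psi_j\|_W\to0$. Take a
smooth $P:\R\to[0,1]$ with $P(0)=0$ and $P=1$ on $[1,\infty)$. Since $zP'(\psi_j)$ is
bounded in $X$,
\[
\int P(\psi_j)\,d\tau=\int fP(\psi_j)+\int P'(\psi_j)\,g\cdot\nabla\psi_j
-\langle(\psi_j)_t,zP'(\psi_j)\rangle\longrightarrow0.
\]
Hence $|\tau(K)|\le|\tau|(O\setminus K)$, which can be made arbitrarily small.
\end{proof}

\subsection{The approximate problems}

Fix $\mu\in\M_b(Q)$ and a partition of unity $\{\zeta_i\}\subset C_c^\infty(Q)$ with
$\zeta_i\ge0$. By the Leibniz rule, $\zeta_i\mu_0$ has a decomposition $(f^i,g^i,h^i)$
with compact support in $Q$. For a mollifier $\rho$,
\[
\bigl(\rho*(\zeta_i\mu_0)+f^i-\rho*f^i,\ \ g^i-\rho*g^i,\ \ h^i-\rho*h^i\bigr)
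\]
is another decomposition. Taking $\rho$ of small radius, we may therefore assume that
\[
\|f^i\|_1\le\int\zeta_i\,d|\mu_0|+2^{-i},\qquad \|g^i\|_{p'}+\|h^i\|_X\le2^{-i}.
\]
Then $(f,g,h)=\sum_i(f^i,g^i,h^i)$ is a decomposition of $\mu_0$, and we use this one.

Let $\rho_n=\rho_n^1(x)\rho_n^2(t)$ be standard mollifiers of radius $\varepsilon_n\to0$.
We take $\varepsilon_n<D/2$, and so small that the convolutions below have compact
support in $Q$. Set
\[
R_n\lambda=\rho_n*\sum_{i\le n}\zeta_i\lambda\quad\text{for }\lambda\in\M_b(Q),\qquad
(f_n,g_n,h_n)=\rho_n*\sum_{i\le n}(f^i,g^i,h^i).
\]
The map $R_n$ is linear and order preserving, and $\|R_n\lambda\|_1\le|\lambda|(Q)$. With
$\lambda_n^\pm=R_n\mu_s^\pm\ge0$ we have
\[
R_n\mu=f_n-\dv g_n+(h_n)_t+\lambda_n^+-\lambda_n^-.
\]
Furthermore $(f_n,g_n,h_n)\to(f,g,h)$ in $L^1\times L^{p'}\times X$, and
$\lambda_n^\pm\to\mu_s^\pm$ weakly$^*$ as measures on $\overline Q$.

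Put $\G_n=T_n\circ\G$. The theory of monotone operators \cite{Li} and Schauder's theorem
provide $u_n\in W$ such that
\begin{equation}\label{Pn}
(u_n)_t-\dv A(x,\nabla u_n)+\G_n(u_n)=R_n\mu,\qquad u_n(0)=T_n(u_0).
\end{equation}

\subsection{The convergence theorem}

\begin{theorem}\label{conv}
If $\{\G_n(u_n)\}$ is bounded in $L^1(Q)$ and equi-integrable, then a subsequence of
$\{u_n\}$ converges a.e.\ to an R-solution of \eqref{P}.
\end{theorem}

\begin{proof}
We pass to subsequences without changing notation, and write $A(\xi)$ for $A(x,\xi)$. Set
\[
U_n=u_n-h_n,\qquad a_n=A(\nabla u_n)-g_n,\qquad \tilde f_n=f_n-\G_n(u_n).
\]
Then $(U_n)_t-\dv a_n=\tilde f_n+\lambda_n^+-\lambda_n^-$ and $U_n(0)=T_n(u_0)$. The chain
rule and integration by parts in time (see \cite{DP}) give
\begin{multline}\label{id}
\Bigl[\int_\Omega\bar J(U_n)\varphi\Bigr]_0^T-\langle\varphi_t,\bar J(U_n)\rangle
+\int a_n\cdot\nabla(J(U_n)\varphi)\\
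=\int J(U_n)\varphi\,(\tilde f_n+\lambda_n^+-\lambda_n^-)
\end{multline}
for bounded Lipschitz $J$, in either of two cases:
\begin{itemize}
\item $J(0)=0$ and $\varphi\in C^1(\overline Q)$;
\item $J$ has compact support, $\varphi\in X\cap L^\infty(Q)$ and
$\varphi_t\in X'+L^1(Q)$.
\end{itemize}
We set $J'=0$ at the corners of $J$.

Let $b_n=C_0(|g_n|^{p'}+|\nabla h_n|^p)$, which converges in $L^1(Q)$. For $C_0$ large,
Young's inequality gives
\[
d_n:=a_n\cdot\nabla U_n+b_n\ge c|\nabla U_n|^p,\qquad
|a_n|^{p'}\le C(|\nabla U_n|^p+b_n).
\]
We shall use the functions
\[
\theta_m(r)=\min\{1,(r-m)^+/m\},\qquad \eta_m(r)=1-\theta_m(|r|).
\]

\medskip\noindent\textbf{Step 1. Compactness.}
Take $J=T_k$ and $\varphi=1$ in \eqref{id}, on $\Omega\times(0,t)$. For $k\ge1$ we get
\begin{equation}\label{apriori}
\sup_t\|U_n(t)\|_{L^1(\Omega)}\le C,\qquad\int_{\{|U_n|<k\}}d_n\le Ck.
\end{equation}
The Gagliardo--Nirenberg inequality then gives $\int|T_k(U_n)|^{p(N+1)/N}\le Ck$.
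Consequently
\begin{equation}\label{tail}
|\{|U_n|>k\}|\le Ck^{-p_c},
\end{equation}
and $|\{|\nabla U_n|>l\}|\le Ck^{-p_c}+Ckl^{-p}=2Cl^{-m_c}$ on choosing $k=l^{N/(N+1)}$.

So for $\max\{1,p-1\}<s<m_c$, the sequence $U_n$ is bounded in
$L^s(0,T;W_0^{1,s}(\Omega))$ and $a_n$ is bounded in $L^{s/(p-1)}(Q)^N$. By the equation
and the Aubin--Simon lemma \cite{Si}, $U_n\to U$ in $L^1(Q)$ and a.e. The limit has the
regularity required in Definition \ref{def}, and $T_k(U_n)\rightharpoonup T_k(U)$ in $X$.

We may assume that $u_n\to u:=U+h$ a.e. By Vitali's theorem,
$\tilde f_n\to\tilde f:=f-\G(u)$ in $L^1(Q)$. We may also assume that $a_n\rightharpoonup a$
in $L^1(Q)^N$. Then $J(U_n)a_n\rightharpoonup J(U)a$ in $L^1$ for bounded continuous $J$,
and in $L^{p'}$ when $J$ has compact support. Finally,
\begin{equation}\label{dist}
U_t-\dv a-\tilde f=\mu_s\qquad\text{in }\mathcal D'(Q).
\end{equation}

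From now on $k$ is a positive integer, and $m\ge1$ runs through an arbitrary sequence tending
to infinity. This is enough for (ii), since $U$ is already fixed. Put
\begin{gather*}
\xi_n=\nabla(T_k(U_n)+h_n),\qquad \xi=\nabla(T_k(U)+h),\\
D_n=(A(\xi_n)-A(\xi))\cdot(\xi_n-\xi)\ge0.
\end{gather*}
By \eqref{apriori} and a diagonal argument, we may assume that the following weak$^*$ limits
exist as nonnegative measures on $\overline Q$:
\begin{gather*}
e_m^\pm=\lim_n\frac1m\chi_{\{m<\pm U_n<2m\}}d_n,\qquad
\sigma_k=\lim_n\chi_{\{|U_n|<k\}}(d_n+\lambda_n^++\lambda_n^-),\\
\nu_k=\lim_nD_n.
\end{gather*}
The masses of $e_m^\pm$ are bounded in $m$. Our aim is to show that $\nu_k=0$.

\medskip\noindent\textbf{Step 2. An upper bound for $e_m^\pm$.}
Let $0\le\varphi\in C^1(\overline Q)$ and take $J=\theta_m$ in \eqref{id}. The term at time $T$
and the term containing $\lambda_n^-$ have a favourable sign. Dropping them and letting
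$n\to\infty$, we find
\begin{multline*}
\int\varphi\,de_m^+\le\int\varphi\,d\mu_s^++\frac{C_\varphi}m
+\int_\Omega\bar\theta_m(u_0)\varphi(0)\\
+\int\bigl(\bar\theta_m(U)\varphi_t+\theta_m(U)(\tilde f\varphi-a\cdot\nabla\varphi)\bigr).
\end{multline*}
The last two integrals tend to $0$ as $m\to\infty$, by dominated convergence. The choice
$J(r)=-\theta_m(-r)$ treats $e_m^-$ in the same way. Thus
\begin{equation}\label{upper}
\limsup_{m\to\infty}\int\varphi\,de_m^\pm\le\int\varphi\,d\mu_s^\pm.
\end{equation}
Letting $\varphi$ decrease to $\chi_K$, we also get $\limsup_me_m^\pm(K)\le\mu_s^\pm(K)$ for
compact $K$.

\medskip\noindent\textbf{Step 3. We have $\sigma_k(E)=0$.}
Let $m>k+1$ and $J=(k+1-T_{k+1})\eta_m$. By \eqref{id}, the function
\[
\tau_n=-J'(U_n)d_n+J(U_n)(\lambda_n^+-\lambda_n^-)
\]
satisfies, in $\mathcal D'(Q)$,
\[
\tau_n=\bar J(U_n)_t-\dv(J(U_n)a_n)-J(U_n)\tilde f_n-J'(U_n)b_n.
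\]
The sequence $\tau_n$ is bounded in $L^1(Q)$; let $\tau$ be a weak$^*$ cluster point. The last
two terms above are equi-integrable, $J(U)a\in L^{p'}(Q)^N$, and
$\bar J(U)\in X\cap L^\infty(Q)$. So Lemma \ref{diffuse} applies to the restriction of $\tau$
to $Q$.

On the other hand, $0\le J\le2k+2$, $J\ge1$ on $(-k,k)$, and
\[
-J'=\chi_{(-k-1,k+1)}-\frac{2k+2}m\chi_{(-2m,-m)}.
\]
It follows that
\[
\tau\ge\sigma_k-(2k+3)(\mu_s^-+e_m^-).
\]
For a compact $K\subset E^+$ we have $\tau(K)=\mu_s^-(K)=0$. Hence
$\sigma_k(K)\le(2k+3)e_m^-(K)$, and the right side tends to $0$ as $m\to\infty$ by Step 2.
By inner regularity, $\sigma_k(E^+)=0$. Using $-J(-r)$ in place of $J(r)$ exchanges the roles
of the two signs and gives $\sigma_k(E^-)=0$.

\medskip\noindent\textbf{Step 4. We have $\nu_k\le4k|\mu_s|$.}
Fix $m>k$ and $0\le\varphi\in C^1(\overline Q)$. For $\ell>0$ and $v_0\in C_c^\infty(\Omega)$
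with $|v_0|\le k$, let $v$ solve
\[
v_t=\ell\,(T_k(U)-v),\qquad v(0)=v_0.
\]
Then $v\in X$, $|v|\le k$, and $v\to T_k(U)$ in $X$ as $\ell\to\infty$. Put
\[
y_n=T_k(U_n)-v,\qquad z_n=\bar\eta_m(U_n),\qquad z=\bar\eta_m(U).
\]
Note that $|y_n|\le2k$ and $T_k\circ\bar\eta_m=T_k$. Subtract \eqref{id} for the pair
$(\eta_m,\varphi v)$ from \eqref{id} for the pair $(\eta_mT_k,\varphi)$. This gives
\begin{equation}\label{landes}
I_n+\int a_n\cdot\nabla(\eta_m(U_n)y_n\varphi)
=\int\eta_m(U_n)y_n\varphi\,(\tilde f_n+\lambda_n^+-\lambda_n^-),
\end{equation}
where, with $H(r,v)=\bar T_k(r)-rv+v^2/2$,
\[
I_n=\Bigl[\int_\Omega\varphi H(z_n,v)\Bigr]_0^T-\int\varphi_tH(z_n,v)
+\int\varphi\,(z_n-v)v_t.
\]
For $|v|\le k$ we have $H(r,v)=\int_v^r(T_k(s)-v)\,ds\ge0$. Also $H(r,T_k(r))=0$, and
$(z-v)v_t=\ell(z-v)(T_k(z)-T_k(v))\ge0$. Therefore
\[
\liminf_nI_n\ge-\int_\Omega\varphi(0)H(\bar\eta_m(u_0),v_0)-\int\varphi_tH(z,v).
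\]

Next we claim that
\begin{equation}\label{defect}
\lim_n\int\varphi\,\eta_m(U_n)a_n\cdot\nabla(T_k(U_n)-T_k(U))=\int\varphi\,d\nu_k.
\end{equation}
Write $A(\xi_n)=\eta_m(U_n)a_n+g_n+r_n$, where $r_n$ is bounded in $L^{p'}$ and vanishes on
$\{|U_n|<k\}$. The difference between $D_n$ and
$\eta_m(U_n)a_n\cdot\nabla(T_k(U_n)-T_k(U))$ is
\[
(g_n-A(\xi))\cdot\nabla(T_k(U_n)-T_k(U))-r_n\cdot\nabla T_k(U)
+(A(\xi_n)-A(\xi))\cdot\nabla(h_n-h).
\]
Each term tends to $0$ weakly in $L^1(Q)$. For the second one, note that
$\chi_{\{|U_n|\ge k\}}\nabla T_k(U)\to0$ in $L^p$. This proves \eqref{defect}.

Now expand the gradient in \eqref{landes}, use $|a_n\cdot\nabla U_n|\le d_n+b_n$ in the term
containing $\eta_m'$, and let $n\to\infty$. With $y=T_k(U)-v$, we obtain
\begin{align*}
\int\varphi\,d\nu_k\le{}&2k\int\varphi\,d(e_m^++e_m^-+|\mu_s|)+\frac{C_\varphi k}m
+\int_\Omega\varphi(0)H(\bar\eta_m(u_0),v_0)\\
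&+\int\varphi_tH(z,v)+\int\eta_m(U)\bigl(\tilde f\varphi y-a\cdot\nabla(\varphi y)\bigr).
\end{align*}
The second line tends to $0$ as $\ell\to\infty$. The integral over $\Omega$ tends to $0$ as
$v_0\to T_k(u_0)$ in $L^1(\Omega)$. Finally let $m\to\infty$ and use \eqref{upper}. This gives
$\nu_k\le4k|\mu_s|$.

\medskip\noindent\textbf{Step 5. Conclusion.}
By Step 4, $\nu_k$ is carried by $E$. But
\[
D_n\le C(\chi_{\{|U_n|<k\}}d_n+b_n+|\xi|^p)
\]
and $E$ is Lebesgue null, so $\nu_k(E)\le C\sigma_k(E)=0$ by Step 3. Hence $\nu_k=0$, that is,
$D_n\to0$ in $L^1(Q)$. By \eqref{A1}, $|\xi_n|^p\le C(D_n+|\xi|^p)$. Together with strict
monotonicity, this gives $\xi_n\to\xi$ a.e.\ along a subsequence, and then in $L^p$ by Vitali's
theorem. Thus
\begin{equation}\label{strong}
T_k(U_n)\to T_k(U)\ \text{ in }X,\qquad A(\xi_n)\to A(\xi)\ \text{ in }L^{p'},\qquad
a=A(\nabla u)-g.
\end{equation}
Similarly, a weak$^*$ cluster point of $\chi_{\{|U_n|<k\}}(\lambda_n^++\lambda_n^-)$ lies below
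both $\sigma_k$ and $|\mu_s|$. It is therefore zero, and
\begin{equation}\label{lam}
\int_{\{|U_n|<k\}}(\lambda_n^++\lambda_n^-)\longrightarrow0.
\end{equation}

To prove (i), take $J=S'$ in \eqref{id}, and choose $k$ with
$\operatorname{supp}S'\subset(-k,k)$. We may then replace $a_n$ by $A(\xi_n)-g_n$, which
converges strongly in $L^{p'}$. The functions $S(U_n)$ and $S'(U_n)\varphi$ converge weakly in
$X$, and boundedly a.e. Using \eqref{lam}, we obtain (i) in the limit.

It remains to prove (ii). Recall that $\nabla U=0$ a.e.\ on each level set of $U$. So
\eqref{strong} shows that $e_m^\pm$ differs from $m^{-1}\chi_{\{m\le\pm U<2m\}}a\cdot\nabla U$ by
$O(1/m)$ in total variation. By \eqref{apriori},
\[
\frac1m\int_{\{|U|<2m\}}|g||\nabla U|\le Cm^{\frac1p-1}\longrightarrow0.
\]
It is therefore enough to show that $e_m^\pm\to\mu_s^\pm$ weakly$^*$ on $\overline Q$. By (i) with
$S=\bar\eta_m$, and by \eqref{dist},
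\[
e_m^+-e_m^-=\bar\eta_m(U)_t-\dv(\eta_m(U)a)-\eta_m(U)\tilde f+O(1/m)
\longrightarrow\mu_s\quad\text{in }\mathcal D'(Q).
\]
Let $(e^+,e^-)$ be a cluster point of $(e_m^+,e_m^-)$. By \eqref{upper},
$0\le e^\pm\le\mu_s^\pm$, and we have just seen that $e^+-e^-=\mu_s^+-\mu_s^-$. Since $\mu_s^+$
and $\mu_s^-$ are mutually singular, $e^\pm=\mu_s^\pm$.
\end{proof}

\section{Subcritical case}

\begin{proof}[Proof of Theorem \ref{sub}]
Test \eqref{Pn} with $T_k(u_n)$. The absorption term is nonnegative and
$\|R_n\mu\|_1\le|\mu|(Q)$. So the computation leading to \eqref{tail} applies to $u_n$, and
$|\{|u_n|>k\}|\le Ck^{-p_c}$ for $k\ge1$. Hence
\[
\int_{\{|u_n|>2^l\}}|\G_n(u_n)|\le C\sum_{j\ge l}G(2^{j+1})2^{-jp_c}
\le C\int_{2^l}^\infty G(s)s^{-1-p_c}\,ds,
\]
which tends to $0$ as $l\to\infty$, uniformly in $n$. On $\{|u_n|\le2^l\}$ we have
$|\G_n(u_n)|\le G(2^l)$. Thus Theorem \ref{conv} applies.
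\end{proof}

\section{General case with absorption terms}

In this section $p<N$. For $\gamma\in\M_b^+(\Omega)$, extended by zero, the truncated Wolff
potential is
\[
\W[\gamma](x)=\int_0^{2D}\bigl(r^{p-N}\gamma(B(x,r))\bigr)^{\frac1{p-1}}\frac{dr}r.
\]
We use three known facts of elliptic potential theory. For (a) see \cite{KM} and
\cite[Theorem 2.1]{PV}.\footnote{These references take $A$ homogeneous in $\xi$, which is no
restriction here. Where $\xi=\nabla w(x)\ne0$, put $y=(A(x,\xi)\cdot\xi)^{(2-p)/p}A(x,\xi)$ and
$B=I-\xi\otimes\xi/|\xi|^2+y\otimes y/(y\cdot\xi)$. Elsewhere put $B=I$. By \eqref{A1}, the
symmetric matrix $B(x)$ is bounded and uniformly elliptic, and
$A(x,\nabla w)=(B\nabla w\cdot\nabla w)^{(p-2)/2}B\nabla w$.}
For (b) see \cite{FP,BP1} or \cite[Section 2]{BNV}. Part (c) is a form of Wolff's inequality;
see \cite[Theorem 2.3]{BNV}.

\begin{proposition}\label{elliptic}
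(a) If $0\le\gamma\in L^\infty(\Omega)$ and $w\in W_0^{1,p}(\Omega)$ solves
$-\dv A(x,\nabla w)=\gamma$, then $0\le w\le\kappa_0\W[\gamma]$, where
$\kappa_0=\kappa_0(N,p,\Lambda_1,\Lambda_2)$.

(b) Let $s>1$, and let $\omega\in\M_b^+(\Omega)$ vanish on the sets of zero
$\mathrm{Cap}_{\mathbf G_p,s}$-capacity. Then $\omega$ is the limit in total variation of a
nondecreasing sequence $\omega_j\in\M_b^+(\Omega)$ with $\mathbf G_p*\omega_j\in L^{s'}(\R^N)$.

(c) If $q>p-1$, $\gamma\in\M_b^+(\Omega)$ and $\mathbf G_p*\gamma\in L^{q/(p-1)}(\R^N)$, then
$\W[\gamma]\in L^q(\R^N)$.
\end{proposition}

Part (a) provides a barrier that does not depend on $n$.

\begin{lemma}\label{barrier}
There is $\kappa=\kappa(N,p,\Lambda_1,\Lambda_2)\ge\kappa_0$ with the following property. Let
$|\lambda|\le\gamma\otimes\chi_{(0,T)}$, where $\gamma\in\M_b^+(\Omega)$, and let $v\in W$ satisfy
\[
v_t-\dv A(x,\nabla v)+\G_n(v)=R_n\lambda,\qquad|v(0)|\le M.
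\]
Then $|v|\le M+\kappa\W[\gamma]$ a.e.\ in $Q$.
\end{lemma}

\begin{proof}
Let $\gamma_n$ be the restriction of $\rho_n^1*\gamma$ to $\Omega$, so that
$|R_n\lambda|\le\gamma_n$. Let $w\in W_0^{1,p}(\Omega)$ solve $-\dv A(x,\nabla w)=\gamma_n$. Test
the difference of the two equations with $(v-w-M)^+$. Since $\G_n(v)\ge0$ where this function is
positive, we get $v\le M+w\le M+\kappa_0\W[\gamma_n]$. The field $-A(x,-\xi)$ also satisfies
\eqref{A1} and \eqref{A2}, so the same bound holds for $-v$.

It remains to compare $\W[\gamma_n]$ with $\W[\gamma]$. For $x\in\Omega$ and
$\varepsilon=\varepsilon_n$,
\[
\gamma_n(B(x,r))\le
\begin{cases}
\gamma(B(x,2r))&\text{if }r\ge\varepsilon,\\
C(r/\varepsilon)^N\gamma(B(x,2\varepsilon))&\text{if }r<\varepsilon.
\end{cases}
\]
The range $r\ge\varepsilon$ contributes at most $C\W[\gamma](x)$ to $\W[\gamma_n](x)$, because
$\gamma(B(x,r))$ is constant for $r>D$. The range $r<\varepsilon$ contributes at most
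$C(\varepsilon^{p-N}\gamma(B(x,2\varepsilon)))^{1/(p-1)}\le C\W[\gamma](x)$. Here $C=C(N,p)$.
\end{proof}

\begin{theorem}\label{general}
Let $\G$ be nondecreasing and odd in $r$, and let $u_0\in L^1(\Omega)$. Suppose that $\mu$ is the
limit in total variation of measures $\mu^j\in\M_b(Q)$ such that
\[
|\mu^j|\le\gamma_j\otimes\chi_{(0,T)},\qquad\gamma_j\in\M_b^+(\Omega),\qquad
\G(j+\kappa\W[\gamma_j])\in L^1(Q).
\]
Then \eqref{P} has an R-solution $u$. If moreover $u_0$ is bounded and
$\gamma_j\le\gamma\in\M_b^+(\Omega)$ for all $j$, then $|u|\le\|u_0\|_\infty+\kappa\W[\gamma]$.
\end{theorem}

\begin{proof}
For $n\ge j$, let $v_n^j$ solve \eqref{Pn} with right side $R_n\mu^j$ and initial value
$T_j(u_0)$, where $R_n$ is still the operator chosen for $\mu$. Test the difference of the
equations with $\delta^{-1}T_\delta(u_n-v_n^j)$ and let $\delta\to0$. Since $A$ and $\G_n$ are
monotone,
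\[
\|\G_n(u_n)-\G_n(v_n^j)\|_1\le|\mu-\mu^j|(Q)+\|u_0-T_j(u_0)\|_{L^1(\Omega)}=:\delta_j.
\]
By Lemma \ref{barrier}, $|v_n^j|\le j+\kappa\W[\gamma_j]$. So for every Borel set $B\subset Q$ and
every $n\ge j$,
\[
\int_B|\G_n(u_n)|\le\delta_j+\int_B\G(j+\kappa\W[\gamma_j]).
\]
As $\delta_j\to0$, the sequence $\G_n(u_n)$ is bounded in $L^1(Q)$ and equi-integrable, and Theorem
\ref{conv} applies. Under the additional hypothesis, $|\mu|\le\gamma\otimes\chi_{(0,T)}$, and Lemma
\ref{barrier} applied to $u_n$ gives the bound on $u$.
\end{proof}

\begin{remark}
In \cite[Theorem 5.2]{BN}, $\mu=\mu_1-\mu_2$, where each $\mu_i$ is the narrow limit of a
nondecreasing sequence of nonnegative measures $\mu_{i,j}\le\gamma_j\otimes\chi_{(0,T)}$. Such
sequences converge in total variation. So that result is the case $\mu^j=\mu_{1,j}-\mu_{2,j}$ of
Theorem \ref{general}, up to an enlargement of its unspecified constant $\kappa$. The theorem on
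exponential absorption, \cite[Theorem 2.5]{BN}, is deduced there from this criterion and an
elliptic inequality. That deduction is unchanged.
\end{remark}

\subsection{The power case}

\begin{proof}[Proof of Theorem \ref{power}]
Apply Proposition \ref{elliptic}(b) with $s=q/(q+1-p)$, so that $s'=q/(p-1)$. By part (c), the
resulting measures $\omega_j$ satisfy $\W[\omega_j]\in L^q(\Omega)$. Write
$\mu=\vartheta\,(\omega\otimes F)$ with $\vartheta$ Borel and $|\vartheta|\le1$, and set
\[
\mu^j=T_j(f)+\vartheta\,(\omega_j\otimes T_j(F)),\qquad
\gamma_j=j\,(\chi_\Omega\,dx+\omega_j).
\]
Then $\mu^j\to f+\mu$ in total variation and $|\mu^j|\le\gamma_j\otimes\chi_{(0,T)}$. Moreover
$\W[\gamma_j]\le C_j(1+\W[\omega_j])\in L^q(\Omega)$. Theorem \ref{general}, with
$\G(r)=|r|^{q-1}r$ and datum $f+\mu$, gives the R-solution.
\end{proof}

\end{document}
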